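# Two sheets joined by many tubes: uniform asymptotics of all eigenvalues and the fine structure of the accumulation points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two copies of a domain are joined by an $\varepsilon$-periodic array of tubes of radius $d$ and length $q$. Khrabustovskyi found the Hausdorff limit of the Laplace spectrum of this manifold in four separate regimes. We prove one formula for every eigenvalue, with an error uniform in the index, valid for all $d\le\varepsilon/4$ and $q>0$. We also prove an operator-norm estimate in the same range. In the resonant regime, where the limit spectrum has accumulation points, the eigenvalue error is $O(\varepsilon^2)$ and this order is attained. In that regime we find the exact rate of Hausdorff convergence and the limiting distribution of the eigenvalues that collapse onto each accumulation point.

## 1. Introduction

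### 1.1 Setting

Let $\Omega\subset\mathbb R^N$, $N\ge2$, be a bounded smooth domain with Dirichlet eigenvalues $\mu_1\le\mu_2\le\cdots$. Put
$$I=\{i\in\mathbb Z^N:\ \varepsilon i\in\Omega,\ \operatorname{dist}(\varepsilon i,\partial\Omega)\ge\varepsilon/2\},\qquad J=\#I\sim|\Omega|\varepsilon^{-N}.$$
For $0<d\le\varepsilon/4$ and $q>0$, let $D_i=B(\varepsilon i,d)$ and $\Omega^\varepsilon=\Omega\setminus\bigcup_{i\in I}D_i$. We study the Dirichlet Laplacian on
$$M=(\Omega^\varepsilon\times\{0,q\})\cup\bigcup_{i\in I}\partial D_i\times[0,q]\subset\mathbb R^{N+1}.$$

Set $L=q/2$. The reflection $z\mapsto q-z$ splits the Laplacian into an even part $-\Delta^+$ and an odd part $-\Delta^-$. These act on $M'=M\cap\{z\le L\}$, with Neumann and Dirichlet conditions respectively at $z=L$. For $n\ge1$ and $1\le m\le J$, let
$$\lambda^\pm_{n,m}=\text{the }\big((n-1)J+m\big)\text{-th eigenvalue of }-\Delta^\pm .$$
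This lists the entire spectrum of $M$ with multiplicity.

Let $\omega=|\mathbb S^{N-1}|$ and
$$a=\frac{\omega d^{N-1}}{\varepsilon^N},\qquad p=aq,\qquad \eta=\frac{ad}{N},\qquad \ell=d^{N-1}\int_d^{\varepsilon/2}r^{1-N}dr,$$
$$\beta^+(\lambda)=\sqrt\lambda\tan(L\sqrt\lambda),\qquad \beta^-(\lambda)=-\sqrt\lambda\cot(L\sqrt\lambda).$$
Thus $p$ is the tube volume per unit volume of $\Omega$, and $\eta\le1/4$ is the volume fraction of the holes. The length $\ell\le\varepsilon/2$ is an end correction in the sense of Rayleigh.

### 1.2 Previous results

Khrabustovskyi [1], extending a case treated by Dal Maso, Gulliver and Mosco [2], assumed that $d=o(\varepsilon)$ and that $p$, $q$ and some further ratios converge. He identified the Hausdorff limit of the spectrum in four regimes. His main theorem concerns the *resonant regime*, where $a$ and $q$ have positive limits. The limit set is then
$$\mathcal A(a,q)=\{\lambda>0:\ \lambda+a\beta^\pm(\lambda)=\mu_m\text{ for some }m\text{ and some sign}\}\cup\{(\pi\nu/q)^2:\nu\ge1\},$$
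evaluated at those limits. He also proved convergence of eigenvalues with fixed index. In the resonant regime this reaches only the part of $\mathcal A$ below its first accumulation point $(\pi/q)^2$. No rates are given.

The strongest later result I know for this problem is due to Anné and Post [3]. They prove norm-resolvent convergence with rates for *short* handles that either fade or glue the sheets together. They allow much more general geometry than we do. They do not treat long handles, and they defer the intermediate coupled regime to later work.

There are quantitative results for related models.

- Huang and Venkatraman [4] obtain the optimal rate, and further terms, for Steklov eigenvalues of fixed index on perforated manifolds. Khrabustovskyi and Taskinen [5] prove operator estimates for Steklov problems in perforated domains.
- Fu [6] obtains an index-uniform $O(\varepsilon^{1/2})$ estimate for high-contrast inclusions.
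- Ammari, Davies and Hiltunen [7] use Toeplitz theory to find the limiting density of states of capacitance matrices.

### 1.3 New results

Let $\mathcal Y$ be one cell of $M'$, that is, a perforated cube of side $\varepsilon$ with its half-tube. Define
$$A^\pm=\varepsilon^{-N}\min\int_{\mathcal Y}|\nabla u|^2 .$$
The minimum is over $u\in H^1(\mathcal Y)$ such that $u-x_1$ is periodic on the faces of the cube, with $u=0$ at $z=L$ in the odd case. We show below that $A^\pm\ge3/5$ and $A^\pm=1+O(\eta)$.

For $\mu>0$, let $\Lambda_n^\pm(\mu)$ be the $n$-th positive root of
$$(1-\eta)\lambda+\frac{a\beta^\pm(\lambda)}{1-\ell\beta^\pm(\lambda)}=\mu ,\tag{1}$$
where removable singularities are filled in. From now on the parity is arbitrary and usually omitted.

**Theorem 1 (all eigenvalues, all regimes).** There are $\varepsilon_0,C>0$, depending only on $\Omega$, such that for all $\varepsilon\le\varepsilon_0$, $0<d\le\varepsilon/4$, $q>0$, $n\ge1$ and $1\le m\le J$,
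$$\left|\frac1{\lambda_{n,m}}-\frac1{\Lambda_n(A\mu_m)}\right|\le C(1+p)\,\varepsilon(\varepsilon+\eta).$$

For the operator estimate, let $\mathfrak h=\mathbb R\oplus L^2(0,L)$ with $\|(w,v)\|^2=(1-\eta)w^2+a\int_0^Lv^2$. Let $H_{\rm eff}$ be the operator in $L^2(\Omega;\mathfrak h)$ with form
$$\int_\Omega\Big(A|\nabla w|^2+\frac a\ell\,(v|_{z=0}-w)^2+a\int_0^L|\partial_zv|^2dz\Big)dx .$$
Here $w\in H^1_0(\Omega)$ and $v\in L^2(\Omega;H^1(0,L))$, with $v|_{z=L}=0$ in the odd case.

Let $Y_i=\varepsilon(i+(-\frac12,\frac12)^N)$ and $\langle f\rangle_i=(\varepsilon^N|Y_i\cap\Omega|)^{-1/2}\int_{Y_i\cap\Omega}f$. This is the mean of $f$ when $Y_i\subset\Omega$. Define $\mathcal J(w,v)\in L^2(M')$ to be $\langle w\rangle_i$ on $Y_i\cap\Omega^\varepsilon$ and $\langle v(\cdot,z)\rangle_i$ on the $i$-th tube, for $i\in I$, and zero elsewhere.

**Theorem 2 (operator estimate).** In the same range of parameters,
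$$\big\|(-\Delta^\pm)^{-1}-\mathcal JH_{\rm eff}^{-1}\mathcal J^*\big\|\le C(1+p+q)\,\varepsilon .$$

Now consider the resonant regime, where $d\asymp\varepsilon^{N/(N-1)}$. Let $\Lambda^0_n(\mu)$ be the $n$-th positive root of $\lambda+a\beta(\lambda)=\mu$. As $\mu\to\infty$ it increases to $P_n=(\pi\nu/q)^2$, where $\nu=2n-1$ in the even case and $\nu=2n$ in the odd case. Put
$$\ell_*=\frac d{N-2},\quad \Phi(r)=\frac{r^{2-N}}{(N-2)\omega}\quad(N\ge3);\qquad \ell_*=d\log\frac\varepsilon d,\quad\Phi(r)=-\frac{\log r}{2\pi}\quad(N=2).$$
Then $\ell_*=\ell+a\varepsilon^2\Phi(\frac12)$, and in this regime $\varepsilon^2=o(\ell_*)$.

For $0\neq\theta\in\mathbb T^N=(\mathbb R/2\pi\mathbb Z)^N$, let $\mathcal G_\theta$ be the $\theta$-quasiperiodic solution of $-\Delta\mathcal G_\theta=\sum_{j\in\mathbb Z^N}e^{\mathrm i\theta\cdot j}\delta_j$. Set
$$g(\theta)=\lim_{x\to0}\big(\mathcal G_\theta(x)-\Phi(|x|)\big).$$
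This is the Ewald sum $\sum_{j\ne0}e^{\mathrm i\theta\cdot j}\Phi(|j|)$.

**Theorem 3 (resonant regime).** Let $\varepsilon\to0$, with $a$ and $q$ in a compact subset of $(0,\infty)$. Fix $n$ and the parity.

**(a) Two-term asymptotics.** Fix $m$, and put $\lambda^0=\Lambda^0_n(\mu_m)$ and $\alpha=N\frac{\sqrt{N-1}-1}{\sqrt{N-1}+N-1}$. Then
$$\lambda_{n,m}=\lambda^0+\frac{\eta(\lambda^0+\alpha\mu_m)-\ell_*(\mu_m-\lambda^0)^2/a}{1+a\beta'(\lambda^0)}+O(\varepsilon^2).$$

**(b) Fine structure.** We have $\lambda_{n,J}=\big(\pi\nu/(q+2\ell_*)\big)^2+O(\varepsilon^2)$. Define $X_m$ by
$$\lambda_{n,m}=\Big(\frac{\pi\nu}{q+2\ell_*+2a\varepsilon^2X_m}\Big)^2,$$
with positive denominator. For every bounded continuous $f$,
$$\frac1J\sum_{m=1}^Jf(X_m)\longrightarrow\frac1{(2\pi)^N}\int_{\mathbb T^N}f(g(\theta))\,d\theta .$$
The limit law has support $[g(\pi,\dots,\pi),\infty)$.

**(c) Exact Hausdorff rate.** The Hausdorff distance between $\{1/\lambda:\lambda\in\sigma(-\Delta_M)\}$ and $\{1/\lambda:\lambda\in\mathcal A(a,q)\}$ lies between $c\ell_*$ and $C\ell_*$. Its order is thus $\varepsilon^{N/(N-1)}$ for $N\ge3$ and $\varepsilon^2|\log\varepsilon|$ for $N=2$.

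**(d) Sharpness of Theorem 1.** We have $\max_{m\le J}\big|\lambda_{n,m}^{-1}-\Lambda_n(A\mu_m)^{-1}\big|\asymp\varepsilon^2$.

So each accumulation point comes from a band of exactly $J$ eigenvalues. Most of them lie in a cluster of width of order $\varepsilon^2$, displaced from the accumulation point by a much larger distance of order $\ell_*$. The rescaled shape of the cluster depends only on $N$. For $N=3$, the number $-4\pi g(\pi,\pi,\pi)$ is the Madelung constant $1.7475\ldots$ of rock salt.

Outside the resonant regime I make no claim of optimality.

## 2. Preliminaries

Until Section 7, constants depend only on $\Omega$. Put $R=\varepsilon/2$, $B_i=B(\varepsilon i,R)$ and $h=\varepsilon(\varepsilon+\eta)$.

### 2.1 Counting

The index $\operatorname{ind}Q$ of a quadratic form is the largest dimension of a subspace on which it is negative definite. The number of eigenvalues of $-\Delta^\pm$ below $\lambda$ is
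$$\mathsf N(\lambda)=\operatorname{ind}\big(\|\nabla u\|^2_{M'}-\lambda\|u\|^2_{M'}\big).$$
Suppose a form is minimized over the fibres of a linear map, with a minimizer that is linear in the data. Then the minimized form has the same index. Indeed, negative subspaces pass injectively in both directions.

Let $x_j,y_j\ge0$ be nonincreasing sequences such that
$$\#\{y_j>t+c_2h\}\le\#\{x_j>t\}\le\#\{y_j>t-c_2h\}\quad\text{for all }t\ge c_1h.\tag{2}$$
Then $|x_j-y_j|\le(c_1+c_2)h$ for all $j$. To see this, take $t=x_j+c_1h$ and $t=y_j+(c_1+c_2)h$.

### 2.2 Spherical means

Extend $U\in H^1_0(\Omega)$ by zero. For $i\in\mathbb Z^N$, let $\tau_i$ be the uniform probability measure on $\partial B_i$, and let $U_i=\tau_i(U)$. Give $\mathbb R^I$ the norm $|w|^2=\varepsilon^N\sum w_i^2$, and put
$$\tau U=(U_i)_{i\in I},\qquad b(U)=|\tau U|^2,\qquad E(U)=\|\nabla U\|^2 .$$
The Poincaré and trace inequalities give
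$$\|U-U_i\|^2_{Y_i}+\varepsilon^N\tau_i\big((U-U_i)^2\big)\le C\varepsilon^2\|\nabla U\|^2_{Y_i}.\tag{3}$$

Let $\Sigma_r=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)<r\}$. We use the standard bounds $\|U\|^2_{\Sigma_r}\le Cr^2E(U)$ and $\|f\|^2_{\Sigma_r}\le Cr\|f\|^2_{H^1(\Omega)}$. If $i\notin I$ or $Y_i\not\subset\Omega$, then $Y_i\cap\Omega\subset\Sigma_{C\varepsilon}$. Therefore
$$\varepsilon^N\sum_{i\notin I\text{ or }Y_i\not\subset\Omega}U_i^2\le C\varepsilon^2E(U),\qquad \Big\|U-\sum_{i\in I}U_i1_{Y_i}\Big\|^2_{\mathbb R^N}\le C\varepsilon^2E(U).\tag{4}$$
In particular, $E(U)+\lambda b(U)\asymp E(U)+\lambda\|U\|^2$ when $0\le\lambda\varepsilon^2\le1$.

### 2.3 The one-dimensional model

Let $\mathsf V=H^1(0,L)$, with the condition $v(L)=0$ in the odd case. Let $H(\mu)$ be the operator in $\mathfrak h$ with form
$$\mathfrak a_\mu(w,v)=\mu w^2+\frac a\ell(v(0)-w)^2+a\int_0^Lv'^2,\qquad (w,v)\in\mathbb R\oplus\mathsf V .$$
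Its eigenvalue equations are
$$-v''=\lambda v,\qquad w=v(0)-\ell v'(0),\qquad \mu w-av'(0)=(1-\eta)\lambda w,$$
together with $v'(L)=0$ or $v(L)=0$. An eigenvector has $w\neq0$, since otherwise $v(0)=v'(0)=0$. Also $v'(0)/v(0)=\beta(\lambda)$. So the eigenvalues are simple and are exactly the roots $\Lambda_n(\mu)$ of (1).

The forms $\mathfrak a_\mu$ increase with $\mu$ and agree on the hyperplane $w=0$. Hence
$$\Lambda_n(\mu)\le\Lambda_n(\mu')\le\Lambda_{n+1}(\mu)\qquad(\mu\le\mu').\tag{5}$$

In the even case put $\psi=1$ and $V=0$. In the odd case put $\psi(z)=(L-z)/(L+\ell)$ and $V=a/(L+\ell)$. The vector $e=(1,\psi)$ is $\mathfrak a_\mu$-orthogonal to $\{w=0\}$, and $\mathfrak a_\mu(e)=\mu+V$. Thus
$$H(\mu)^{-1}=\Theta+\frac{e\otimes e}{\mu+V},\tag{6}$$
where $e\otimes e=(\cdot,e)_{\mathfrak h}e$. The operator $\Theta$ vanishes on the first component and has integral kernel $(\ell+\min(z,z'))\,\psi(\max(z,z'))$ on the second.

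We have $\|\Theta\|\le L(L+\ell)$ and $\|e\|^2\le1+p$. Therefore
$$\big|\Lambda_n(\mu)^{-1}-\Lambda_n(\mu')^{-1}\big|\le(1+p)\,|1/\mu-1/\mu'| .\tag{7}$$

Formula (6) also explains the other regimes of [1]. If $a\to0$ with $q$ fixed, sheet and tube decouple. If $q\to0$, then $\Theta\to0$, which leaves the mass $\|e\|^2$ and the odd coupling constant $V=2a/(q+2\ell)$.

## 3. Replacing the cells by flat balls

Let $\mathcal C_i$ be the annulus $B_i\setminus D_i$ together with its half-tube. On $\mathcal C_i$ and on $B_i$, split functions into their spherical mean and their nonradial part. The splitting is orthogonal for both mass and energy.

### 3.1 Nonradial parts

For $f$ with mean zero on $\partial B_i$, let $\mathfrak m_\lambda(f)$ be the minimum of $\int(|\nabla u|^2-\lambda u^2)$ over nonradial extensions of $f$ to $\mathcal C_i$. In the odd case the extensions vanish at $z=L$. Let $\mathfrak m^0_\lambda(f)$ be the corresponding minimum for $B_i$.

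Nonradial functions satisfy $\int u^2\le R^2\int|\nabla u|^2$, by the Poincaré inequality on spheres. For $0\le\lambda R^2<1$ it follows that
$$(1-\lambda R^2)\mathfrak m_0\le\mathfrak m_\lambda\le\mathfrak m_0,\qquad (1-\lambda R^2)\mathfrak m^0_0\le\mathfrak m^0_\lambda\le\mathfrak m^0_0.\tag{8}$$

Let $f$ be a spherical harmonic of degree $j\ge1$, and put $j'=j+N-2$. Then $\mathfrak m^0_0(f)=(j/R)\|f\|^2_{\partial B_i}$. Solving Laplace's equation on the tube gives the condition $y'(d)=s_jy(d)/d$ for the radial profile $y$ on the annulus. Here
$$s_j=\sqrt{jj'}\,\tanh(\sqrt{jj'}L/d)$$
in the even case, with $\coth$ in place of $\tanh$ in the odd case. Hence $y$ is proportional to $(r/d)^j+c_j(r/d)^{-j'}$, where
$$c_j=\frac{j-s_j}{j'+s_j}\in\Big(-1,\frac j{j'}\Big).$$
Evaluating $y'/y$ at $R$ gives
$$\mathfrak m_0(f)=(1+k_j)\,\mathfrak m^0_0(f),\qquad 1+k_j=\frac{1-(j'/j)x_j}{1+x_j},\qquad x_j=c_j(d/R)^{j+j'}.\tag{9}$$
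Since $d/R\le1/2$ and $j+j'\ge N$, we have $1+k_j\ge3/5$ and $|k_j|\le C\eta$, uniformly in $j$ and $q$.

Let $\Pi_{i,j}$ be the orthogonal projection in $L^2(\Omega;\mathbb R^N)$ onto the fields $1_{B_i}\nabla P(x-\varepsilon i)$, where $P$ is a homogeneous harmonic polynomial of degree $j$. These projections are mutually orthogonal. Put
$$K=\sum_{i\in I}\sum_{j\ge1}k_j\Pi_{i,j},\qquad E_K(U)=((1+K)\nabla U,\nabla U).$$
Then $1+K\ge3/5$ and $\|K\|\le C\eta$, and $K$ acts separately on each cube.

Let $f_i=(U-U_i)|_{\partial B_i}$. On $B_i$, write $U$ as a harmonic function plus an element of $H^1_0(B_i)$. This shows that $(K\nabla U,\nabla U)=\sum_i(\mathfrak m_0-\mathfrak m_0^0)(f_i)$ and $\sum_i\mathfrak m^0_0(f_i)\le E(U)$. With (8), we obtain
$$\sum_{i\in I}(\mathfrak m_\lambda-\mathfrak m^0_\lambda)(f_i)=(K\nabla U,\nabla U)+O(\lambda\varepsilon^2)E(U).\tag{10}$$

### 3.2 Radial parts

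For $(U,v)\in H^1_0(\Omega)\times\mathsf V^I$, put
$$S(U,v)=\frac a\ell\,\varepsilon^N\sum_{i\in I}(v_i(0)-U_i)^2,\qquad T_\lambda(v)=a\varepsilon^N\sum_{i\in I}\int_0^L(v_i'^2-\lambda v_i^2),$$
and $\mathcal N=E+\lambda b+S$.

**Lemma 4.** If $0\le\lambda\varepsilon^2\le c$, then $\mathsf N(\lambda)$ is the index of a quadratic form on $H^1_0(\Omega)\times\mathsf V^I$ equal to
$$E_K(U)-\lambda\|U\|^2+\lambda\eta\,b(U)+S(U,v)+T_\lambda(v)+O(\lambda\varepsilon^2)\,\mathcal N(U,v).$$

*Proof.* Let $\phi(r)$ be the regular radial solution of $-\Delta\phi=\lambda\phi$ with $\phi(0)=1$. Its power series shows that on $[0,R]$,
$$\phi=1+O(\lambda\varepsilon^2),\qquad -\phi'/\phi=(\lambda r/N)(1+O(\lambda\varepsilon^2)).$$
Jacobi's identity reads
$$\int_{r_0}^R(y'^2-\lambda y^2)r^{N-1}dr=\int_{r_0}^R\phi^2\big((y/\phi)'\big)^2r^{N-1}dr+\Big[r^{N-1}\frac{\phi'}\phi y^2\Big]_{r_0}^R .$$
For $r_0=0$ and $y(R)=U_i$, the minimum is $R^{N-1}(\phi'/\phi)(R)\,U_i^2$. For $r_0=d$, $y(d)=v_i(0)$ and $y(R)=U_i$, the minimum exceeds this value by $d^{N-1}$ times
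$$\gamma v_i(0)^2+\ell_1^{-1}(v_i(0)-\rho_1U_i)^2,\tag{11}$$
where
$$\gamma=-\frac{\phi'(d)}{\phi(d)},\qquad\rho_1=\frac{\phi(d)}{\phi(R)},\qquad\ell_1=d^{N-1}\phi(d)^2\int_d^R\frac{dr}{r^{N-1}\phi^2}.$$
Completing the square, (11) equals $\gamma_2U_i^2+\ell_2^{-1}(v_i(0)-\rho U_i)^2$, with
$$(\gamma_2,\ell_2,\rho)=(1+\gamma\ell_1)^{-1}(\gamma\rho_1^2,\ell_1,\rho_1).$$
Up to factors $1+O(\lambda\varepsilon^2)$, we have $a\gamma_2=\lambda\eta$, $\ell_2=\ell$ and $\rho=1$.

Now fix the following data of a function $u$ on $M'$: its values outside the cells, its traces on the spheres $\partial B_i$, and its cross-sectional means $v_i(z)$ on the tubes. Minimize $\|\nabla u\|^2-\lambda\|u\|^2$ with these data fixed. Since $\omega d^{N-1}=a\varepsilon^N$, the result equals the minimum of
$$E(U)-\lambda\|U\|^2+\sum_i(\mathfrak m_\lambda-\mathfrak m^0_\lambda)(f_i)+a\gamma_2b(U)+\frac a{\ell_2}\varepsilon^N\sum_i(v_i(0)-\rho U_i)^2+T_\lambda(v)\tag{12}$$
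over $U\in H^1_0(\Omega)$ with the same data. Both minimizers are linear in the data, and the same data occur in both problems. So (12) has index $\mathsf N(\lambda)$.

Finally, replace $v$ by $\rho v$, divide by $\rho^2$, and apply (10). ∎

## 4. Moving the mass onto the spheres

By (4), replacing $\|U\|^2$ by $b(U)$ directly would cost $O(\varepsilon)$. A multiplicative change of unknown reduces the cost to $O(h)$. It uses a cell function of the type employed for Steklov problems in [4].

**Lemma 5.** If $0\le\lambda h\le c$, there is a linear bijection $W\mapsto U$ of $H^1_0(\Omega)$ such that
$$E_K(U)-\lambda\|U\|^2=E_K(W)-\lambda b(W)+O(\lambda h)\big(E(W)+\lambda b(W)\big),\tag{13}$$
$$|S(U,v)-S(W,v)|+\lambda|b(U)-b(W)|\le C\lambda\varepsilon^2\mathcal N(W,v),\tag{14}$$
and $\mathcal N(U,v)\le C\mathcal N(W,v)$.

*Proof.* Let $\zeta$ be the $\varepsilon$-periodic solution of
$$-\Delta\zeta=1-\varepsilon^N\sum_{i\in\mathbb Z^N}\tau_i,\qquad\tau_i(\zeta)=0 .$$
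Then $\zeta=\varepsilon^2Z(x/\varepsilon)$ for a fixed function $Z$. This function is Lipschitz, because the Newton potential of a uniform sphere is Lipschitz. Thus $|\zeta|\le C\varepsilon^2$ and $|\nabla\zeta|\le C\varepsilon$.

Test the equation with $W^2$, first for $W\in C_c^\infty(\Omega)$ and then by density. Using (3) and (4), we get
$$2(\nabla W,W\nabla\zeta)=\|W\|^2-\varepsilon^N\sum_{i\in\mathbb Z^N}\tau_i(W^2)=\|W\|^2-b(W)+O(\varepsilon^2)E(W).\tag{15}$$

Put $U=(1+\lambda\zeta)W$, so that $\nabla U=\nabla W+\lambda W\nabla\zeta+\lambda\zeta\nabla W$. Expanding gives
$$E_K(U)-\lambda\|U\|^2=E_K(W)-\lambda\|W\|^2+2\lambda((1+K)\nabla W,W\nabla\zeta)+O(\lambda\varepsilon^2)\big(E(W)+\lambda\|W\|^2\big).$$
By the Friedrichs inequality, $|(K\nabla W,W\nabla\zeta)|\le C\eta\varepsilon E(W)$. Now (15) gives (13).

Since $\tau_i(\zeta)=0$, we have $U_i-W_i=\lambda\tau_i(\zeta(W-W_i))$. By (3),
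$$|\tau U-\tau W|\le C\lambda\varepsilon^3E(W)^{1/2}.$$
Also $a/\ell=\omega\varepsilon^{-N}\big/\int_d^Rr^{1-N}dr\le C\varepsilon^{-2}$, because $d\le R/2$. So each of $S^{1/2}$ and $(\lambda b)^{1/2}$ changes by at most $C\lambda\varepsilon^2E(W)^{1/2}$, which proves (14). The last assertion follows from (14) and the formula for $\nabla U$. ∎

Define
$$Q^\delta_\lambda=(1+\delta)(E_K+S)-(1-\delta)(1-\eta)\lambda b+T_\lambda .$$
Lemmas 4 and 5 give the main comparison. Note that it leaves the tube form $T_\lambda$ unperturbed.

**Proposition 6.** There is $C_0$ such that, whenever $\lambda>0$ and $C_0\lambda h\le\delta\le1/2$,
$$\operatorname{ind}Q^{\delta}_\lambda\le\mathsf N(\lambda)\le\operatorname{ind}Q^{-\delta}_\lambda .$$

The variables in $Q_\lambda^\delta$ separate. For small $\varepsilon$, each sphere $\partial B_i$, $i\in I$, has an open piece inside $\Omega$ that meets no other sphere. So $\tau:H^1_0(\Omega)\to\mathbb R^I$ is onto. Let $G=\tau\tau^*$, with the adjoint taken for the inner product $E_K$, and let $\kappa_1\ge\dots\ge\kappa_J>0$ be its eigenvalues. Then
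$$\min\{E_K(W):\tau W=w\}=(G^{-1}w,w).\tag{16}$$

Minimize $Q_\lambda^\delta$ with $w=\tau W$ and $v$ fixed. Then expand $w$ and $v(z)$ in an orthonormal eigenbasis of $G$. This gives a direct sum of $J$ forms of the kind in Section 2.3, so
$$\operatorname{ind}Q^\delta_\lambda=\#\{(n,m):\ m\le J,\ \Lambda_n^{[\delta]}(1/\kappa_m)<\lambda\}.\tag{17}$$
Here $\Lambda_n^{[\delta]}(\mu)$ denotes $\Lambda_n(\mu)$ after the replacements
$$\mu\to(1+\delta)\mu,\qquad\ell\to\ell/(1+\delta),\qquad1-\eta\to(1-\delta)(1-\eta).$$
By (5), the number $\Lambda_n^{[\delta]}(1/\kappa_m)$ has position $(n-1)J+m$ when all these numbers are listed in increasing order.

## 5. Proof of Theorem 1

Let $H_K$ be the operator of the form $E_K$ in $L^2(\Omega)$. Let $G_0=(-A\Delta_\Omega)^{-1}$, with Dirichlet conditions.

The next lemma is a variant of the classical $L^2$ homogenization estimate [8, 9]. We prove it because $K$ is nonlocal and because we need the factor $\eta$.

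**Lemma 7.** We have $A\ge3/5$,
$$A=1+N\frac{s_1-1}{s_1+N-1}\,\eta+O(\eta^2),\qquad\text{and}\qquad\|H_K^{-1}-G_0\|\le C\eta\varepsilon .$$

*Proof.* **The cell problem.** Let $\mathsf K$ be the action of $K$ on one cube, rescaled to the unit cube $Y$. By symmetry and convexity, the minimum defining $A$ can be taken over functions odd in $x_1$. These have no radial part. The same restriction is possible in the minimum below, so Section 3.1 gives
$$A=\min_{\chi\in H^1_{\rm per}(Y)}\big((1+\mathsf K)(\mathbf e_1+\nabla\chi),\mathbf e_1+\nabla\chi\big)\ge3/5 .$$

Let $\chi_k$ be the mean-zero minimizer with $\mathbf e_k$ in place of $\mathbf e_1$. Its Euler equation gives $\|\chi_k\|_{H^1(Y)}\le C\eta$ and
$$A=1+(\mathsf K\mathbf e_1,\mathbf e_1+\nabla\chi_1)=1+k_1|B(0,\tfrac12)|+O(\eta^2).$$
With (9), this is the stated expansion.

The periodic field $F_k=(1+\mathsf K)(\mathbf e_k+\nabla\chi_k)-A\mathbf e_k$ is divergence free and has norm $O(\eta)$. It has mean zero by cubic symmetry. By Fourier series, $F_k=\operatorname{div}\sigma_k$ for a periodic skew-symmetric matrix $\sigma_k$ with $\|\sigma_k\|_{H^1(Y)}\le C\eta$.

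**An approximate solution.** Let $\|f\|=1$ and $u=G_0f$, so that $\|u\|_{H^2}\le C$. Let $\xi$ be the mollification, at radius $\varepsilon$, of $1_{\Omega\setminus\Sigma_{3\sqrt N\varepsilon}}\nabla u$. It vanishes on $Y_i$ unless $i\in I$ and $Y_i\subset\Omega$. Put
$$w=u+\varepsilon\sum_k\chi_k(x/\varepsilon)\xi_k,\qquad \mathcal R=(1+K)\nabla w-A\nabla u-\varepsilon\sum_k\operatorname{div}\big(\sigma_k(x/\varepsilon)\xi_k\big).$$
The last term of $\mathcal R$ is divergence free. Hence
$$((1+K)\nabla w,\nabla\varphi)=(f,\varphi)+(\mathcal R,\nabla\varphi)\qquad(\varphi\in H^1_0(\Omega)).\tag{18}$$

For a cube $Y_i$ meeting $\Omega$, let $Y_i^*$ be its $\varepsilon$-neighbourhood intersected with $\Omega$. Put $r_i=\varepsilon\|\nabla^2u\|_{Y_i^*}$ if $\operatorname{dist}(Y_i,\partial\Omega)>5\sqrt N\varepsilon$, and $r_i=\|\nabla u\|_{Y_i^*}$ otherwise. Mollifier estimates and the Poincaré inequality give
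$$\|\nabla u-\xi(\varepsilon i)\|_{Y_i\cap\Omega}+\varepsilon^{1+N/2}\sup_{Y_i}|\nabla\xi|\le Cr_i,\qquad \varepsilon^{N/2}\sup_{Y_i}(|\xi|+\varepsilon|\nabla\xi|)\le C\|\nabla u\|_{Y_i^*}.$$
With the periodic functions evaluated at $x/\varepsilon$,
$$\mathcal R=(1+K-A)\nabla u+\sum_k\Big[(1+K)(\xi_k\nabla\chi_k+\varepsilon\chi_k\nabla\xi_k)-F_k\xi_k-\varepsilon\sigma_k\nabla\xi_k\Big].$$
On $Y_i$, this expression vanishes if both $\nabla u$ and $\xi$ are replaced by the constant $\xi(\varepsilon i)$. Every term contains a factor of size $O(\eta)$. Hence
$$\|\mathcal R\|_{Y_i\cap\Omega}\le C\eta r_i,\qquad\|\nabla w\|_{Y_i\cap\Omega}\le C\|\nabla u\|_{Y_i^*}.$$
Sum over the cubes and use $\|\nabla u\|^2_{\Sigma_{C\varepsilon}}\le C\varepsilon$. This gives
$$\|\mathcal R\|^2\le C\eta^2\varepsilon,\qquad|(\mathcal R,\nabla w)|\le C\eta\varepsilon,\qquad\|w-u\|\le C\eta\varepsilon .$$

**Duality.** Let $\tilde u=H_K^{-1}f$. By (18), $\|\nabla(w-\tilde u)\|\le C\|\mathcal R\|$. Taking $\varphi=\tilde u$ in (18) gives
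$$(f,w-\tilde u)=(\mathcal R,\nabla\tilde u)=(\mathcal R,\nabla w)+O(\|\mathcal R\|^2).$$
Therefore $|(f,\tilde u-u)|\le C\eta\varepsilon$. Since $H_K^{-1}-G_0$ is self-adjoint, the norm bound follows. ∎

**Lemma 8.** For $1\le m\le J$, we have $|\kappa_m-(A\mu_m)^{-1}|\le Ch$.

*Proof.* Let $x_m$ be the eigenvalues of $H_K^{-1}$ in decreasing order, and set $\kappa_m=0$ for $m>J$. By (16), $\operatorname{ind}(E_K-sb)=\#\{\kappa_m>1/s\}$ for $s>0$. Apply (13) with $\lambda=1/t$ and $\delta=Ch/t\le1/2$, where $C$ is large. This gives
$$\#\Big\{\kappa_m>t\frac{1+\delta}{1-\delta}\Big\}\le\#\{x_m>t\}\le\#\Big\{\kappa_m>t\frac{1-\delta}{1+\delta}\Big\}.$$
So (2) holds, and $|x_m-\kappa_m|\le Ch$. Lemma 7 gives $|x_m-(A\mu_m)^{-1}|\le Ch$. ∎

*Proof of Theorem 1.* By min–max, the ratios $\Lambda_n^{[\pm\delta]}(\mu)/\Lambda_n(\mu)$ lie between $\frac{1-\delta}{1+\delta}$ and $\frac{1+\delta}{1-\delta}$. Apply Proposition 6 and (17) with $\lambda=1/t$ and $\delta=C_0h/t$, for $t\ge2C_0h$. This gives (2) for the sequences $\lambda_{n,m}^{-1}$ and $\Lambda_n(1/\kappa_m)^{-1}$, both indexed by $(n-1)J+m$. Hence
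$$\big|\lambda_{n,m}^{-1}-\Lambda_n(1/\kappa_m)^{-1}\big|\le Ch .$$
By (7) and Lemma 8, replacing $1/\kappa_m$ by $A\mu_m$ costs at most $C(1+p)h$. ∎

## 6. Proof of Theorem 2

Give the form domain $\mathcal V$ of $-\Delta^\pm$ the norm $\|\nabla u\|$. If $\mathcal E:\mathcal V\to L^2(M')$ is the embedding, then $(-\Delta^\pm)^{-1}=\mathcal E\mathcal E^*$. Define three maps.

- The map $\Pi:\mathcal V\to\mathbb R^I\otimes\mathfrak h$ sends $u$ to $(\tau_i(u),v_i)_{i\in I}$, where $v_i$ is the cross-sectional mean on the $i$-th tube.
- The contraction $\jmath:\mathbb R^I\otimes\mathfrak h\to L^2(M')$ places $w_i$ on $Y_i\cap\Omega^\varepsilon$ and $v_i(z)$ on the $i$-th tube.
- The isometry $\iota:\mathbb R^I\to L^2(\Omega)$ is defined by $\iota^*f=(\langle f\rangle_i)_{i\in I}$.

Then $\mathcal J=\jmath(\iota^*\otimes1)$.

At $\lambda=0$ the form (12) is exactly $E_K+S+T_0$. So by (16), the minimum of $\|\nabla u\|^2$ subject to $\Pi u=(w,v)$ is $(G^{-1}w,w)+S+T_0$. This minimum is the form of $(\Pi\Pi^*)^{-1}$. Put $F(x)=x/(1+Vx)$. By (6),
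$$\Pi\Pi^*=1\otimes\Theta+F(G)\otimes(e\otimes e),\qquad H_{\rm eff}^{-1}=1\otimes\Theta+F(G_0)\otimes(e\otimes e).\tag{19}$$
Since $\|G\|\le C$, we get $\|\Pi\|\le C(1+p+q)$.

Extend $u|_{\Omega^\varepsilon}$ harmonically into the holes. By scaling, the energy in each hole is at most $C$ times the energy in the surrounding annulus $d<r<2d$. Now (4), together with the Poincaré inequality on the tube cross-sections, gives $\|\mathcal E-\jmath\Pi\|\le C\varepsilon$. Hence
$$\|(-\Delta^\pm)^{-1}-\jmath\Pi\Pi^*\jmath^*\|\le C(1+p+q)\varepsilon .\tag{20}$$

For $i\in I$ we have $|Y_i\cap\Omega|\ge|B_i|$, so (4) also gives $\|U-\iota\tau U\|\le C\varepsilon E_K(U)^{1/2}$. It follows that $\|\iota G\iota^*-H_K^{-1}\|\le C\varepsilon$. By Lemma 7, $\|\iota G\iota^*-G_0\|\le C\varepsilon$.

For nonnegative operators $X$ and $X'$,
$$F(X)-F(X')=(1+VX)^{-1}(X-X')(1+VX')^{-1}.$$
Also $F(\iota G\iota^*)=\iota F(G)\iota^*$. Therefore $\|F(G)-\iota^*F(G_0)\iota\|\le C\varepsilon$. Combining this with (19), (20) and $\|e\|^2\le1+p$ proves the theorem. ∎

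## 7. The resonant regime

Constants may now depend on $n$ and on the compact set containing $a$ and $q$. In this regime $\eta\asymp d$, $\eta=O(\ell_*)$ and $h=O(\varepsilon^2)$.

### 7.1 The distribution of the $\kappa_m$

Let $\hat\tau$ be the Fourier transform of the uniform probability measure on $\{|x|=1/2\}$. It is real and is $O(|\xi|^{-(N-1)/2})$. So the series
$$\Gamma(\theta)=\sum_{k\in\mathbb Z^N}\frac{\hat\tau(\theta+2\pi k)^2}{|\theta+2\pi k|^2}$$
converges for $0\ne\theta\in\mathbb T^N$. We claim that
$$\Gamma=g+\Phi(\tfrac12).\tag{21}$$
Consider the analogous series for a sphere of radius $\varrho<1/2$. It equals the mean of $\mathcal G_\theta(x-y)$ over $x,y$ on that sphere. Since $\mathcal G_\theta-\Phi$ is harmonic in the unit ball, this mean is $g(\theta)+\Phi(\varrho)$. Letting $\varrho\to1/2$ proves (21).

The next lemma uses comparison with Toeplitz matrices, an idea also used in [7].

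**Lemma 9.** The measures $J^{-1}\sum_m\delta_{\varepsilon^{-2}\kappa_m}$ converge weakly to the law of $\Gamma(\theta)$, with $\theta$ uniform on $\mathbb T^N$.

*Proof.* Since $E_K=(1+O(\eta))E$ and $\eta\to0$, we may take $K=0$. Rescale the lattice spacing to $1$, and put $\mathcal O=\Omega/\varepsilon$. Then
$$n_\varepsilon(t):=\#\{m:\varepsilon^2/\kappa_m<t\}=\operatorname{ind}(E-tb)\quad\text{on }H^1_0(\mathcal O).$$

**The whole-space problem.** For $W\in H^1(\mathbb R^N)$, the sequence $w=(\tau_i(W))_{i\in\mathbb Z^N}$ has Fourier series $\hat w(\theta)=\sum_k(\hat\tau\hat W)(\theta+2\pi k)$. By Cauchy–Schwarz,
$$E(W)\ge(2\pi)^{-N}\int_{\mathbb T^N}\frac{|\hat w|^2}{\Gamma}\,d\theta=:(\mathsf Cw,w).\tag{22}$$
Using one bump function per cube, every $w\in\ell^2(\mathbb Z^N)$ is realized with $E(W)\le C|w|^2$. Thus $1/\Gamma$ is bounded, and $\mathsf C$ is a bounded convolution operator. For every $w\in\ell^2(\mathbb Z^N)$, equality holds in (22) for
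$$\hat W(\xi)=\frac{\hat w(\xi)\hat\tau(\xi)}{|\xi|^2\Gamma(\xi)}.$$
This $W$ belongs to $H^1$, because $|\xi|^2\Gamma(\xi)\ge c$ near $0$.

**Two-sided bounds.** For a finite set $\mathcal F\subset\mathbb Z^N$, let $n_{\mathcal F}(t)$ count the eigenvalues below $t$ of the compression of $\mathsf C$ to $\ell^2(\mathcal F)$. Let $I''$ index the unit cubes whose closures meet $\overline{\mathcal O}$. Extension by zero and (22) give $n_\varepsilon(t)\le n_{I''}(t)$.

Let $I'=\{i\in I:\operatorname{dist}(i,\partial\mathcal O)>\varepsilon^{-1/2}+\sqrt N\}$, and let $\varphi=\min(1,\sqrt\varepsilon\operatorname{dist}(x,\mathbb R^N\setminus\mathcal O))$. For $w\in\ell^2(I')$, take the extremal $W$ in (22). On the cubes indexed by $I'$ we have $\varphi=1$. On every other cube $\tau_i(W)=0$, so (3) bounds $W$ by its gradient there. Thus
$$E(\varphi W)\le(1+C\sqrt\varepsilon)(\mathsf Cw,w),\qquad b(\varphi W)\ge|w|^2 .$$
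Consequently
$$n_{I'}\big(t/(1+C\sqrt\varepsilon)\big)\le n_\varepsilon(t)\le n_{I''}(t).\tag{23}$$

**Szegő's argument.** Let $\mathcal F$ be $I'$ or $I''$. Then $\#\mathcal F\sim J$, and $\#\{i\in\mathcal F:i+j\notin\mathcal F\}=o(J)$ for each fixed $j$. Let $\mathsf P$ be the projection onto $\ell^2(\mathcal F)$, and let $(\mathsf c_j)\in\ell^2$ be the kernel of $\mathsf C$. By dominated convergence,
$$\|(1-\mathsf P)\mathsf C\mathsf P\|^2_{HS}=\sum_j|\mathsf c_j|^2\,\#\{i\in\mathcal F:i+j\notin\mathcal F\}=o(J).$$
Hence, for each integer $r\ge1$,
$$\operatorname{tr}(\mathsf P\mathsf C\mathsf P)^r=\operatorname{tr}(\mathsf P\mathsf C^r\mathsf P)+o(J)=J(2\pi)^{-N}\int_{\mathbb T^N}\Gamma^{-r}+o(J).$$
So the eigenvalue distributions of both compressions converge to the law of $1/\Gamma$. By (23), the same holds for the numbers $\varepsilon^2/\kappa_m$. The limit has no atom at $0$, so we may take reciprocals. ∎

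### 7.2 Properties of $g$

Let $\boldsymbol\pi=(\pi,\dots,\pi)$ and $\vartheta_t(s)=\sum_{j\in\mathbb Z}e^{-j^2/4t}e^{\mathrm ijs}$. Writing $\mathcal G_\theta$ as the time integral of the quasiperiodic heat kernel gives
$$g(\theta)-g(\boldsymbol\pi)=\int_0^\infty(4\pi t)^{-N/2}\Big(\prod_{k=1}^N\vartheta_t(\theta_k)-\vartheta_t(\pi)^N\Big)dt .\tag{24}$$
For $\theta\ne0$, the integrand and its $\theta$-derivatives decay exponentially as $t\to0$ and, by Poisson summation, as $t\to\infty$.

With $y=e^{-1/4t}$, Jacobi's triple product reads
$$\vartheta_t(s)=\prod_{r\ge1}(1-y^{2r})(1+2y^{2r-1}\cos s+y^{4r-2}).$$
So $\vartheta_t$ is a positive function of $\cos s$ with strictly positive derivative. The integrand in (24) is therefore nonnegative. Keeping only $1\le t\le2$ gives
$$g(\theta)-g(\boldsymbol\pi)\ge c\sum_k(1+\cos\theta_k).\tag{25}$$
Also $g$ is smooth on $\mathbb T^N\setminus\{0\}$, and it tends to $+\infty$ at $0$ by (21). Its law thus has support $[g(\boldsymbol\pi),\infty)$.

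For $N=2$, the point $(0,\pi)$ is a nondegenerate saddle of $g$. This follows by differentiating (24), since $\vartheta_t'(0)=\vartheta_t'(\pi)=0$ and $\vartheta_t''(0)<0<\vartheta_t''(\pi)$.

### 7.3 Proof of Theorem 3

**(a)** We have $s_1=\sqrt{N-1}+O(e^{-c/d})$, so Lemma 7 gives $A=1+\alpha\eta+O(\varepsilon^2)$. Near $\lambda^0$, equation (1) with right side $A\mu_m$ becomes
$$\lambda+a\beta(\lambda)-\mu_m=\eta(\lambda+\alpha\mu_m)-a\ell_*\beta(\lambda)^2+O(\varepsilon^2).$$
By (6), which also holds at $\ell=0$ with the constraint $v(0)=w$, we have $\Lambda_n(A\mu_m)-\lambda^0\to0$. Moreover $1+a\beta'(\lambda^0)>1$ and $a\beta(\lambda^0)=\mu_m-\lambda^0$. Taylor expansion and Theorem 1 give the formula.

**(b)** Testing with $w=v(0)=0$ shows that $\Lambda_n(\mu)\le P_n$. Let $\mu\ge4P_n$ and $k^2=\lambda\le P_n$. Equation (1) is then equivalent to $x\beta(\lambda)=1$, where
$$x=\ell+\frac a{\mu-(1-\eta)\lambda}.$$
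Equivalently, $kL+\arctan(kx)$ is an odd multiple of $\pi/2$ in the even case, and an even multiple in the odd case. This function of $k$ increases strictly from $0$, so at the $n$-th root it equals $\pi\nu/2$. Therefore
$$\frac{\pi\nu}{\sqrt{\Lambda_n(\mu)}}=q+2\ell+\frac{2a}\mu+O(\ell^3+\mu^{-2}).\tag{26}$$
The same argument applies to $\Lambda_n^{[\pm\delta]}$ for small $\delta$, with the modified parameters.

Use Proposition 6 and (17) for $\lambda\le2P_n$, with $\delta=2C_0P_nh=O(\varepsilon^2)$. They give
$$\Lambda_n^{[-\delta]}(1/\kappa_m)\le\lambda_{n,m}\le\Lambda_n^{[\delta]}(1/\kappa_m).$$
Fix $s\in(0,1)$. By Lemma 8 and Weyl's law, $\kappa_m\le C_s\varepsilon^2$ for $sJ\le m\le J$. For these $m$, (26) yields
$$\frac{\pi\nu}{\sqrt{\lambda_{n,m}}}=q+2\ell+2a\kappa_m+O_s(\varepsilon^3).$$
That is,
$$X_m=\varepsilon^{-2}\kappa_m-\Phi(\tfrac12)+O_s(\varepsilon).$$
Taking $m=J$ gives the formula for $\lambda_{n,J}$. Since $s$ is arbitrary, Lemma 9 and (21) give the limit law. Its support was found in Section 7.2.

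**(c)** *Upper bound.* By min–max, replacing $A$ and $1-\eta$ by $1$ changes every $\Lambda_n(A\mu)$ by a factor $1+O(\eta)$. By (6), $H(\mu)^{-1}$ is bounded and Lipschitz in $\ell\in[0,1]$, uniformly for $\mu\ge\mu_1$. Theorem 1 therefore gives
$$\big|\lambda_{n,m}^{-1}-\Lambda^0_n(\mu_m)^{-1}\big|\le C\ell_*$$
for all $n$ and all $m\le J$, with $C$ independent of $n$ and $m$.

The remaining points of $\mathcal A$ are the $P_n$ and the $\Lambda^0_n(\mu_m)$ with $m>J$. By (7), their reciprocals lie within $C/\mu_J=O(\varepsilon^2)$ of $\Lambda_n^0(\mu_J)^{-1}$.

*Lower bound.* Let $P=(\pi/q)^2$ and $\mathcal I=(P(1-3\ell_*/q),P)$. By (b), $\lambda^+_{1,J}=P(1-4\ell_*/q)+o(\ell_*)$. By (a), $\lambda^+_{2,1}\ge P+c$. So $\mathcal I$ contains no even eigenvalue.

The odd roots $\Lambda^0_1(\mu_m)$ increase to $4P$. Hence $\lambda^-_{1,m_0}>P$ for some fixed $m_0$, and $\mathcal I$ contains fewer than $m_0$ odd eigenvalues. Some subinterval of $\mathcal I$ of length $c\ell_*$ is thus free of spectrum.

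For the even roots, (26) with $\ell=\eta=0$ gives $P-\Lambda^0_1(\mu_m)\sim4aP/(q\mu_m)$. By Weyl's law, $\mu_{m+1}/\mu_m\to1$. So every point of $\mathcal I$ is within $o(\ell_*)$ of $\mathcal A$. Applying this to the midpoint of the free subinterval proves the lower bound.

**(d)** The upper bound is Theorem 1. Suppose the maximum is $o(\varepsilon^2)$ along some sequence. By (26),
$$X_m+\Phi(\tfrac12)=(A\varepsilon^2\mu_m)^{-1}+o(1)\qquad(sJ\le m\le J)$$
for each $s>0$. By Weyl's law and (b), $\Gamma$ would then have the law of $c_Nu^{-2/N}$, where $c_N>0$ and $u$ is uniform on $(0,1)$. That law has a bounded density, with a positive limit at the left end of its support.

The van Hove singularities of $g$ exclude this. For $N\ge3$, (25) shows that $\{g<\min g+t\}$ has measure $O(t^{N/2})=o(t)$. For $N=2$, the Morse lemma at the saddle shows that $\{|g-g(0,\pi)|<t\}$ has measure at least $ct\log(1/t)$. Either case is a contradiction. ∎

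## References

1. A. Khrabustovskyi, *Homogenization of spectral problem on Riemannian manifold consisting of two domains connected by many tubes*, Proc. Roy. Soc. Edinburgh Sect. A 143 (2013); arXiv:1011.3931.
2. G. Dal Maso, R. Gulliver, U. Mosco, *Asymptotic spectrum of manifolds of increasing topological type*, preprint, 2001.
3. C. Anné, O. Post, *Manifolds with many small wormholes: norm resolvent and spectral convergence*, arXiv:2501.14368.
4. Z. Huang, R. Venkatraman, *An indefinite Coulomb interaction from the Steklov spectrum of perforated manifolds*, arXiv:2607.25211.
5. A. Khrabustovskyi, J. Taskinen, *Homogenization and operator estimates for Steklov problems in perforated domains*, arXiv:2603.25094.
6. X. Fu, *Homogenization of eigenvalues for problems with high-contrast inclusions*, arXiv:2306.09660.
7. H. Ammari, B. Davies, E. O. Hiltunen, *Spectral convergence in large finite resonator arrays: the essential spectrum and band structure*, arXiv:2305.16788.
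8. G. Griso, *Interior error estimate for periodic homogenization*, Anal. Appl. 4 (2006).
9. T. A. Suslina, *Homogenization of the Dirichlet problem for elliptic systems: $L_2$-operator error estimates*, Mathematika 59 (2013).
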